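\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\eproof}{\hfill\rule{2.2mm}{3.0mm}}
\newcommand{\Proof}{\noindent {\bf Proof.~~}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\FT}[1]{\widehat{#1}}
\newcommand{\GLd}{{\rm GL}(d,\R)}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\baselineskip 18pt
\title[Nested Tilings and Multiresolution Analyses]{Nested Tilings and Multiresolution Analyses for Nonexpanding Dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiresolution analysis (MRA) has been developed under the assumption that the dilation matrix is expanding, although wavelet sets are known to exist for many other matrices. We ask which matrices admit an MRA. For integer matrices we give a complete answer in every dimension: an MRA exists if and only if no irreducible factor of the characteristic polynomial has constant term $\pm1$. We also characterize the integrable multiplicity functions of generalized MRAs for all integer matrices with $|\det A|\geq 2$, and we find the exact Sobolev smoothness that a scaling function can have. For real matrices we show that almost every $A$ with $|\det A|>1$ admits an MRA. In the plane we locate the Diophantine threshold that separates the dilations with a frame MRA from those without one.
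\end{abstract}

\maketitle

\section{Introduction}

Since the work of Mallat \cite{Mal89} and Meyer \cite{Mey92}, multiresolution analysis has been the structure on which wavelet theory rests. It provides the scaling function, the filters and the fast transform. In higher dimensions the theory is set up for an {\em expanding} dilation matrix, one whose eigenvalues all have modulus greater than $1$. For wavelets themselves this assumption has turned out to be unnecessary, and the discovery came through tilings. In this paper we use tilings to show that it is unnecessary for multiresolution analysis as well.

We begin with some terminology. Throughout, $A\in\GLd$, $B=A^T$ and $q=|\det A|$. We translate by $\Z^d$; any other lattice is reduced to this one by conjugating $A$. Sets are measurable and are identified when they differ by a null set. For $S\subset\R^d$ put
$$
 m_S(\xi)=\#\{k\in\Z^d:~\xi+k\in S\}.
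$$
The set $S$ {\em packs} if $m_S\leq1$, and {\em tiles} if $m_S=1$. We call $S$ {\em nested} if
$$
 S\subset BS \qquad\mbox{and}\qquad \bigcup_{j\geq0}B^jS=\R^d .
$$
A {\em scaling set} is a nested set that tiles.

Let $Df(x)=q^{1/2}f(Ax)$. A {\em generalized multiresolution analysis} (GMRA) \cite{BMM99} is an increasing sequence of closed subspaces $V_j=D^jV_0$ of $L^2(\R^d)$, $j\in\Z$, with dense union and trivial intersection, whose {\em core} $V_0$ is invariant under integer translations. It is an {\em MRA} if the integer translates of a single function $\varphi$, the {\em scaling function}, form an orthonormal basis of $V_0$. It is a {\em frame MRA} \cite{BeLi98} if they form a Parseval frame of $V_0$. An {\em associated wavelet} is a family $\psi_1,\dots,\psi_L$ whose integer translates form an orthonormal basis of $V_1\ominus V_0$. If $S$ is a scaling set, then $\FT\varphi=\chi_S$ defines a scaling function. We study the following question.

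\vspace{2mm}
\noindent
{\bf Problem.}~~{\em Which matrices $A$ admit an MRA? Which admit a scaling set?}
\vspace{2mm}

The corresponding question for {\em wavelet sets}, which tile both by $\Z^d$ and by the powers of $B$, is settled. Dai, Larson and Speegle \cite{DLS97} constructed such sets for all expanding matrices, and Speegle \cite{Spe03} found examples with eigenvalues on both sides of the unit circle. Ionascu and Wang \cite{IoWa06} classified the planar case. Bownik and Lemvig \cite{BoLe17} proved existence for almost every lattice when $q\neq 1$. Finally Bownik and Speegle \cite{BoSp21} showed that for $q>1$ a wavelet set exists exactly when
$\sum_{j\geq1}1/\#\{k\in\Z^d:|B^jk|\leq1\}=\infty$,
and that this holds for all integer matrices with $q\geq2$. More recently van Velthoven and Voigtlaender \cite{VeVo26} constructed orthonormal wavelets for dilations that have no wavelet set.

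These results leave open whether such wavelets can come from an MRA. For expanding integer matrices MRAs always exist, see \cite{BaMe99,Bow01,BRS01,GuHa00}. The constructions start from a small neighborhood of the origin into which every orbit $B^{-j}\xi$ eventually falls. If $A$ has an eigenvalue of modulus less than $1$, almost all of these orbits go to infinity instead. To our knowledge no MRA of $L^2(\R^d)$ has been constructed for such a matrix.

Our first theorem solves the problem for integer matrices, which is the usual setting for MRAs.

\begin{theo}\label{theo-1.1}
Let $A$ be an invertible $d\times d$ integer matrix. The following are equivalent.
\begin{itemize}
\item[\rm (a)] $A$ admits an MRA.
\item[\rm (b)] $A$ admits a GMRA whose core is generated by the integer translates of finitely many functions.
\item[\rm (c)] $A$ admits a scaling set.
\item[\rm (d)] $\bigcap_{j\geq0}B^j\Z^d=\{0\}$.
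\item[\rm (e)] No monic irreducible factor over $\Q$ of the characteristic polynomial of $A$ has constant term $\pm1$.
\end{itemize}
When they hold, there is an MRA with an associated wavelet of $q-1$ generators whose Fourier transforms are characteristic functions.
\end{theo}

Condition (e) is familiar from ergodic theory, where it describes the exact endomorphisms of the torus. As an example, the matrix $\bigl[\begin{smallmatrix}3&1\\1&1\end{smallmatrix}\bigr]$ has eigenvalues $2\pm\sqrt2$, so it contracts one direction. Still it has an MRA with a single wavelet. On the other hand ${\rm diag}(2,1)$ has wavelet sets, but no MRA of any finite multiplicity.

Our next theorem is more general. The {\em multiplicity function} of a GMRA is the dimension function of its core, which is recalled in Section 2. For $\xi,\eta\in\T^d=\R^d/\Z^d$ we write $\eta\to\xi$ if $B\eta=\xi$ in $\T^d$.

\begin{theo}\label{theo-1.2}
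Let $A$ be an integer matrix with $q\geq2$ and let $\Lambda=\bigcap_{j\geq0}B^j\Z^d$. Let $m:\T^d\to\{0,1,2,\dots\}$ be integrable, and put
$\Delta=\{\xi\in\R^d:~m(B^{-j}\xi)\geq1 \mbox{ for all } j\geq0\}$.
Then $m$ is the multiplicity function of a GMRA if and only if, almost everywhere,
\begin{itemize}
\item[\rm (M1)] $\sum_{\eta\to\xi}m(\eta)\geq m(\xi)$,
\item[\rm (M2)] $m_\Delta(\xi)\geq m(\xi)$,
\item[\rm (M3)] $\liminf_{j\to\infty}m(B^{-j}\xi)\geq\#\Lambda$.
\end{itemize}
In that case $m=m_S$ for a nested set $S$. If the two sides of {\rm (M1)} differ by a constant $L$, then the GMRA defined by $S$ has an associated wavelet with $L$ generators.
\end{theo}

Here $\#\Lambda$ is $1$ or $\infty$. For expanding matrices this characterization is due to Baggett and Merrill \cite{BaMe99} and to Bownik, Rzeszotnik and Speegle \cite{BRS01}.

The third theorem measures the cost of giving up expansion. Let $\lambda$ be the smallest modulus of an eigenvalue of $A$, and set
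$$
 s_0=\frac{\log q}{2\log(1/\lambda)}\quad\mbox{if }\lambda<1,\qquad s_0=\infty\quad\mbox{if }\lambda\geq1 .
$$

\begin{theo}\label{theo-1.3}
Let $A$ be an integer matrix satisfying the conditions of Theorem \ref{theo-1.1}.
\begin{itemize}
\item[\rm (a)] There is an MRA whose scaling function and associated wavelet lie in the Sobolev space $H^s(\R^d)$ for every $s<s_0$.
\item[\rm (b)] If $\lambda<1$, then no scaling function lies in $H^{s_0}(\R^d)$, and every wavelet associated with an MRA has a generator outside $H^{s_0}(\R^d)$.
\item[\rm (c)] If $\lambda\leq1$, then no scaling function is integrable.
\end{itemize}
\end{theo}

For the companion matrices of $x^2-(n+2)x+n$, $n\geq2$, we have $\lambda<1$, while $s_0\to\infty$ as $n\to\infty$. So a contracting direction is compatible with any finite degree of smoothness. It is decay in space that requires expansion.

We now turn to real matrices. For $M\in\GLd$ let
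$$
 \delta_j(M)=\min\{|M^jk|:~k\in\Z^d,\ k\neq0\}.
$$

\begin{theo}\label{theo-1.4}
Let $A\in\GLd$.
\begin{itemize}
\item[\rm (a)] If $A$ admits a GMRA with a finitely generated core, then $\delta_j(B)\to\infty$.
\item[\rm (b)] If $\liminf_j\delta_j(B)^{1/j}>1$, then there is a nested set that packs, and $A$ admits a frame MRA.
\item[\rm (c)] Suppose in addition that $\inf_{j\geq0}\delta_j(A)>0$, and that $|A^nw|\to\infty$ for every vector $w=\sum_{j=0}^NA^jk_j$ with $k_0,\dots,k_N\in\Z^d$ not all zero. Then $A$ admits a scaling set, and hence an MRA.
\end{itemize}
\end{theo}

\begin{coro}\label{coro-1.5}
\begin{itemize}
\item[\rm (a)] Almost every $A\in\GLd$ with $|\det A|>1$ admits an MRA. More precisely, if $|\det A_0|>1$ and $A_0$ has a transcendental eigenvalue of modulus greater than $1$, then $P^{-1}A_0P$ admits a scaling set for almost every $P\in\GLd$.
\item[\rm (b)] A rational matrix admits a frame MRA if and only if $|p(0)|>1$ for every monic irreducible factor $p$ over $\Q$ of its characteristic polynomial.
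\item[\rm (c)] Let $d=2$ and let the eigenvalues satisfy $|\lambda_1\lambda_2|>1>|\lambda_2|$. Let $\beta$ be the slope of the eigenvector of $B$ for $\lambda_2$, and let $\tau=\log|\lambda_1|/\log(1/|\lambda_2|)$. If $\beta$ is irrational with irrationality exponent less than $1+\tau$, then $A$ admits a frame MRA. If $\beta\in\Q\cup\{\infty\}$, or if the exponent exceeds $1+\tau$, then no GMRA for $A$ has a finitely generated core.
\end{itemize}
\end{coro}

In the situation of part (c), Ionascu and Wang proved that every irrational slope gives a wavelet set. Thus a Liouville slope gives wavelets, but no MRA. Theorem \ref{theo-1.4}(c) also has content for expanding matrices. It applies to $aR$ whenever $a>1$ is transcendental and $R$ is a rotation with algebraic entries, however close $a$ is to $1$.

For noninteger matrices our results fall short of a full classification. We do not decide the critical exponent $1+\tau$ in Corollary \ref{coro-1.5}(c). For rational noninteger matrices we obtain only a frame MRA.

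The main device is a $B$-invariant ordering of $\R^d$ whose initial segments have finite measure. It takes the place of the small neighborhood of the origin, and our scaling sets for integer matrices are its Dirichlet domains. Theorem \ref{theo-1.4}(c) needs an additional variational argument. There we follow Kolountzakis \cite{Kol97} and Han and Wang \cite{HaWa01} in using independence of lattices to place pieces of a tile. The idea of letting a small new piece displace old ones comes from \cite{IoWa06,BoSp21}.

\section{Some General Results}

For integer $A$, grouping the points of $BS$ according to cosets of $B\Z^d$ gives
\begin{equation}\label{2.1}
 m_{BS}(\xi)=\sum_{\eta\to\xi}m_S(\eta).
\end{equation}
The first lemma is the standard passage from sets to function spaces.

\begin{lem}\label{lem-2.1}
Let $q>1$ and let $S$ be a nested set of finite measure. Then the spaces $V_j=\{f:~\FT f=0\mbox{ off }B^jS\}$ form a GMRA with multiplicity function $m_S$. If $S$ packs it is a frame MRA, and if $S$ tiles it is an MRA, with $\FT\varphi=\chi_S$. If $m_{BS}-m_S$ is a constant $L$, there is an associated wavelet whose $L$ generators have characteristic functions of subsets of $BS$ as Fourier transforms.
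\end{lem}
\Proof The sets $B^jS$ increase to $\R^d$, and their measures tend to $0$ as $j\to-\infty$. So the $V_j$ form a GMRA. The exponentials with integer frequencies form a Parseval frame on a set that packs, and an orthonormal basis on a set that tiles. Finally let $W=BS\setminus S$ and $m_W=L$. Enumerate $\Z^d$, and for $\xi\in[0,1)^d$ put the $l$-th point of $(\xi+\Z^d)\cap W$ into $W_l$. Then $W_1,\dots,W_L$ tile and partition $W$, and we take $\FT\psi_l=\chi_{W_l}$.
\eproof

We now construct the ordering. Assume $q>1$. Let $K_i$ be the closed ball of radius $\sqrt d+i$ centered at $0$, and define
\begin{equation}\label{2.2}
 T=\bigcup_{i\geq0}B^{-i}K_i .
\end{equation}
Then $|T|\leq C\sum_iq^{-i}(1+i)^d<\infty$, $B^{-1}T\subset T$ and $K_n\subset B^nT$. So $T$ is nested and $\bigcap_{j\in\Z}B^jT$ is null. For almost every $\xi$ we can therefore define the {\em level} and the {\em orbit representative}
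$$
 \ell(\xi)=\min\{j\in\Z:~\xi\in B^jT\},\qquad \pi(\xi)=B^{-\ell(\xi)}\xi .
$$
We have $\ell(B\xi)=\ell(\xi)+1$ and $\pi(B\xi)=\pi(\xi)$. The set $\Omega=\{\ell=0\}$ has finite measure and meets almost every orbit of $B$ exactly once. Write $\eta\preceq\xi$ if $\ell(\eta)<\ell(\xi)$, or if the levels are equal and $\pi(\eta)\leq\pi(\xi)$ lexicographically. This is a total order and $B$ preserves it. Define the {\em rank}
$$
 \rho(\xi)=\#\{k\in\Z^d:~\xi+k\preceq\xi\}.
$$
The group generated by $B$ and the integer translations is countable. Hence any null set can be enlarged to a null set invariant under this group. We discard such sets without further comment.

\begin{lem}\label{lem-2.2}
Let $q>1$. On almost every coset of $\Z^d$, the rank is a bijection onto $\{1,2,\dots\}$. The set $\{\rho=1\}$ tiles and is contained in $T$. Moreover, for all $j\in\Z$,
\begin{equation}\label{2.3}
 \rho(B^{-j}\xi)=\#\{\gamma\in B^j\Z^d:~\xi+\gamma\preceq\xi\}.
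\end{equation}
\end{lem}
\Proof All predecessors of $\xi$ lie in $B^{\ell(\xi)}T$. Each $B^nT$ has finite measure, so it meets almost every coset in a finite set. This proves the first statement. Every coset meets $K_0\subset T$, so its least element has level at most $0$ and lies in $T$. Formula (\ref{2.3}) holds because $B^j$ preserves the order.
\eproof

Next we recall some facts on shift-invariant spaces from \cite{Bow00,BoRz03}. Let $V\subset L^2(\R^d)$ be closed and invariant under $\Z^d$. There is a measurable family of closed subspaces $J(\xi)\subset\ell^2(\Z^d)$ such that the orthogonal projection onto $V$ acts on each fiber $(\FT f(\xi+k))_k$ as the projection $P_{J(\xi)}$. If $V$ is generated by the translates of countably many functions, then their fibers span $J(\xi)$ for almost every $\xi$. The {\em spectral function} is $\sigma_V(\xi)=\|P_{J(\xi)}e_0\|^2\in[0,1]$, and the {\em dimension function} is
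$\dim J(\xi)=\sum_k\sigma_V(\xi+k)$.
There are always functions $\varphi_n$ whose integer translates form a Parseval frame of $V$, and for any such functions $\sigma_V=\sum_n|\FT\varphi_n|^2$. The same description holds for other lattices.

\begin{lem}\label{lem-2.3}
Let $A$ be an integer matrix, let $(V_j)$ be a GMRA and let $\sigma=\sigma_{V_0}$. For $j\geq0$ the space $V_j$ is invariant under $\Z^d$ and $\sigma_{V_j}(\xi)=\sigma(B^{-j}\xi)$. These functions increase to $1$ almost everywhere.
\end{lem}
\Proof Take $\varphi_n$ as above for $V_0$, and let $r$ run through representatives of $\Z^d/A^j\Z^d$. The integer translates of the functions $D^j(\varphi_n(\cdot-r))$ form a Parseval frame of $V_j$. There are $q^j$ values of $r$, so $\sigma_{V_j}(\xi)=\sigma(B^{-j}\xi)$. The spaces $V_j$ increase and have dense union, so their fiber spaces increase and have dense union in $\ell^2(\Z^d)$ almost everywhere. Hence $\sigma_{V_j}\uparrow1$.
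\eproof

\begin{prop}\label{prop-2.4}
If $A\in\GLd$ admits a GMRA whose core is generated by $r<\infty$ functions, then $\delta_j(B)\to\infty$.
\end{prop}
\Proof Assume not. After taking integer multiples and passing to a subsequence, we have $w_j\in B^j\Z^d$ with $|w_j|\geq1$ and $w_j\to w$. Let $U$ be the ball of radius $1/4$ about $0$, and define $f_{l,j}$ for $0\leq l\leq r$ by $\FT f_{l,j}=\chi_{U+lw_j}$. For each $l$ these functions converge in $L^2$ as $j\to\infty$. The projections $P_j$ onto $V_j$ tend strongly to the identity. Therefore
$$
 \sum_{l=0}^r\|P_jf_{l,j}\|^2\longrightarrow(r+1)|U| .
$$
On the other hand, $V_j$ is generated by the $A^{-j}\Z^d$-translates of $r$ functions. So its fibers over the cosets of $B^j\Z^d$ have dimension at most $r$. Over one coset, the fibers of $f_{0,j},\dots,f_{r,j}$ have disjoint supports and the same squared norm $n(\xi)$. The squared norms of their projections therefore add up to at most $r\,n(\xi)$. Integration over the cosets gives $\sum_l\|P_jf_{l,j}\|^2\leq r|U|$, a contradiction.
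\eproof

\begin{theo}\label{theo-2.5}
If $\liminf_j\delta_j(B)^{1/j}>1$, then $q>1$ and there is a nested set that packs.
\end{theo}
\Proof Minkowski's theorem gives $\delta_j(B)\leq Cq^{j/d}$, so $q>1$. Let
$$
 S=\{\xi:~\rho(B^{-j}\xi)=1\mbox{ for all }j\geq0\}.
$$
Then $S$ packs and $B^{-1}S\subset S$. It remains to show, for each $n$, that almost every $\xi\in K_n$ has $\rho(B^{-j}\xi)=1$ for all large $j$.

If $\xi\in K_n$ and $\rho(B^{-j}\xi)>1$, then by (\ref{2.3}) there is a nonzero $\gamma\in B^j\Z^d$ with
$\xi+\gamma\in B^nT=\bigcup_iB^{n-i}K_i$.
Since $\delta_j(B)$ grows exponentially, there is an $\ep>0$ such that, for large $j$, the ball $K_n$ and all the sets $B^{n-i}K_i$ with $i\leq\ep j$ lie in the ball of radius $\delta_j(B)/3$ about $0$. So $\xi+\gamma$ lies in
$T_j=\bigcup_{i>\ep j}B^{n-i}K_i$.
The sets $K_n+\gamma$, $\gamma\in B^j\Z^d$, are disjoint. Hence the set of such $\xi$ has measure at most $|T_j|$. These measures decay exponentially, and the Borel--Cantelli lemma completes the proof.
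\eproof

For wavelet sets a Schr\"oder--Bernstein argument turns a packing into a tiling \cite[Theorem 2.2]{IoWa06}. This does not work for nested sets, since a point can be added only together with its entire backward orbit. The next theorem is our substitute.

\begin{theo}\label{theo-2.6}
Let $q>1$ and suppose that some nested set packs. Suppose that $\inf_{j\geq0}\delta_j(A)>0$, and that $|A^nw|\to\infty$ whenever $w=\sum_{j=0}^NA^jk_j$ with $k_j\in\Z^d$ not all zero. Then there is a scaling set.
\end{theo}
\Proof Let $\mathcal S$ be the family of nested sets that pack. Each $S\in\mathcal S$ has $|S|\leq1$, and has the form
$\{B^j\omega:~\omega\in\Omega,\ j\leq t_S(\omega)\}$
for a measurable function $t_S:\Omega\to\Z$. Put
$$
 {\rm dist}(S,S')=|S\triangle S'|+|\{\omega\in\Omega:~t_S(\omega)\neq t_{S'}(\omega)\}| .
$$
This metric is complete. Indeed, if consecutive distances in a sequence $S_n$ are summable, then $t_{S_n}(\omega)$ is eventually constant for almost every $\omega$. So $\chi_{S_n}$ converges almost everywhere to the characteristic function of a nested set that packs, and this set is the limit of $S_n$.

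The function $S\mapsto|S|$ is bounded and continuous on $\mathcal S$. By Ekeland's variational principle \cite{Eke74}, for every $c>0$ there is an $S\in\mathcal S$ such that
\begin{equation}\label{2.4}
 |S'|-|S|<c\,{\rm dist}(S,S')\qquad\mbox{for all }S'\in\mathcal S,\ S'\neq S .
\end{equation}
We take $c=(3+2q/(q-1))^{-1}$ and show that this $S$ tiles. Assume instead that $Y=\R^d\setminus(S+\Z^d)$ has positive measure. We shall construct an $S'$ that violates (\ref{2.4}).

{\em Step 1: the cost of removing a point.} If $s$ is removed from $S$, then all points $B^ls\in S$ with $l\geq0$ must be removed too. Define a $\Z^d$-periodic function $\alpha$ by $\alpha=0$ on $Y$ and
$$
 \alpha(s)=q^{-\ell(s)}+\sum_{l\geq0,\ B^ls\in S}q^l\qquad\mbox{for }s\in S .
$$
The set of $s$ with $B^ls\in S$ has measure at most $q^{-l}$, and the set of $s$ with $\ell(s)\leq-l$ has measure $q^{-l}|T|$. Hence $\{\alpha>u\}$ has measure at most $C/u$ in $\T^d$.

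Choose $H\geq1$ with $\sum_{i\geq H}q^{-i/2}\leq1/2$. Put $F_i=Y$ for $0\leq i<H$ and $F_i=\{\alpha\leq q^{i/2}\}$ for $i\geq H$. Let $p_i$ be the measure of $F_i$ in $\T^d$. Every $F_i$ contains $Y$, so $p_i>0$. Also $\sum_i(1-p_i)<\infty$. Therefore $p=\prod_ip_i>0$.

{\em Step 2: finding inexpensive orbits.} Choose a bounded set $P_0\subset S$ of positive measure on which $\ell$ is constant, and let $x$ be uniformly distributed in $P_0$. Choose a Schwartz function $g\geq\chi_{P_0}$ whose Fourier transform is supported in the open ball of radius $\inf_j\delta_j(A)$. Then $\FT g(A^jk)=0$ for $j\geq0$ and $k\neq0$. So by Poisson summation the measure $g(x)\,dx$ is sent by $x\mapsto B^jx$ to a constant multiple of Lebesgue measure on $\T^d$, and the constant does not depend on $j$. Consequently
\begin{equation}\label{2.5}
 B^jx \mbox{ mod }\Z^d\mbox{ has a density bounded by a constant $C_0$, for all }j\geq0 .
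\end{equation}
Fix $N$. If $k_0,\dots,k_{N-1}\in\Z^d$ are not all zero, then $|\sum_{i<N}A^{n-i}k_i|\to\infty$ by hypothesis. The Riemann--Lebesgue lemma shows that the expectation of $\exp(2\pi\sqrt{-1}\sum_{i<N}k_i\cdot B^{n-i}x)$ tends to $0$ as $n\to\infty$. Approximate each $\chi_{F_i}$ in $L^1(\T^d)$ by trigonometric polynomials with values in $[0,1]$, and use (\ref{2.5}) to control the errors. We obtain
$$
 \lim_{n\to\infty}{\rm Prob}\,\bigl(B^{n-i}x\in F_i\mbox{ for }0\leq i<N\bigr)=\prod_{i<N}p_i\geq p .
$$
By (\ref{2.5}), the probability that $B^{n-i}x\notin F_i$ for some $N\leq i<n$ is at most $C_0\sum_{i\geq N}(1-p_i)$. Choose $N$ so that this is less than $p/2$, and then take $n$ large. We get a set $P\subset B^nP_0$ of positive measure such that $\ell$ is constant and nonnegative on $P$, and
\begin{equation}\label{2.6}
 B^{-n}P\subset S,\qquad B^{-i}P\subset F_i\quad\mbox{for }0\leq i<n .
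\end{equation}

{\em Step 3: shrinking $P$.} We pass to subsets of positive measure several times. First we may assume that the least $i$ with $B^{-i}\xi\in S$ has the same value $n'$ for all $\xi\in P$. Since $P\subset Y$, we have $1\leq n'\leq n$. Next we may assume that for each $i<n'$, either $B^{-i}P\subset Y$, or $B^{-i}P+k_i\subset S$ for a fixed nonzero $k_i\in\Z^d$. Let $I$ be the set of indices of the second kind. They all satisfy $i\geq H$.

The powers of $B$ are distinct. So for almost every $\xi$, the points $B^{-i}\xi$ with $i<n'$ are distinct in $\T^d$, and $\pi(B^{-i}\xi+k_i)\neq\pi(\xi)$ for $i\in I$. Separate each of these finitely many pairs of points by disjoint balls from a fixed countable base. On a subset of $P$ of positive measure the same balls work. We also make the diameter of $P$ small. Then the sets
$$
 G=\bigcup_{i<n'}B^{-i}P,\qquad E=\bigcup_{i\in I}(B^{-i}P+k_i)
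$$
have the following properties: $G$ packs, $G\cap S=\emptyset$, $E\subset S$, and $\pi(E)\cap\pi(P)=\emptyset$.

{\em Step 4: the exchange.} Let $R=S\cap\bigcup_{l\geq0}B^lE$ and $S'=(S\setminus R)\cup G$. By (\ref{2.6}),
\begin{equation}\label{2.7}
 |R|+\int_Eq^{-\ell(s)}\,ds\leq\int_E\alpha\leq\sum_{i\geq H}q^{-i}|P|\,q^{i/2}\leq\tfrac12|P| .
\end{equation}
The integral on the left equals $\int_\Omega\#\{j:B^j\omega\in E\}\,d\omega$. So it bounds $|\pi(E)|$, and it shows that almost every orbit meets $E$ finitely often. Thus $S\setminus R$ is still nested. The orbits through $P$ do not meet $R$, so $B^{-n'}P\subset S\setminus R$, and $S'$ is nested as well. The only points of $S$ congruent modulo $\Z^d$ to points of $G$ are those of $E$, and they have been removed. Hence $S'\in\mathcal S$.

Finally $|P|\leq|G|\leq|P|\,q/(q-1)$, and $|\pi(P)|\leq|P|$ because $\ell\geq0$ on $P$. Together with (\ref{2.7}) this gives
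$$
 |S'|-|S|\geq\tfrac12|P|,\qquad
 {\rm dist}(S,S')\leq|G|+|R|+|\pi(E)|+|\pi(P)|\leq\Bigl(\frac q{q-1}+\frac32\Bigr)|P| .
$$
This contradicts (\ref{2.4}).
\eproof

\section{Proof of Main Theorems}

We first estimate $\delta_j$ for rational matrices and for generic ones. Then we treat multiplicity functions and smoothness.

\begin{lem}\label{lem-3.1}
Let $B$ be an invertible rational matrix. If $|p(0)|>1$ for every monic irreducible factor $p$ over $\Q$ of its characteristic polynomial, then $\liminf_j\delta_j(B)^{1/j}>1$. Otherwise $\delta_j(B)$ is bounded for $j\geq0$.
\end{lem}
\Proof Suppose that $|p(0)|\leq1$. A nonzero rational vector in $\ker p(B)$ generates an invariant rational subspace $U$ on which $B$ has characteristic polynomial $p$. The lattices $B^j(U\cap\Z^d)$, $j\geq0$, have bounded covolume in $U$. By Minkowski's theorem they contain nonzero vectors of bounded length.

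Now suppose that $|p(0)|>1$ for every $p$. Take a flag $0=U_0\subset\dots\subset U_r=\R^d$ of invariant rational subspaces whose successive quotients are irreducible over $\Q$. A nonzero $k\in\Z^d$ lies in some $U_i\setminus U_{i-1}$. Its image $x$ in $U_i/U_{i-1}$ is a nonzero element of a fixed lattice. Let $n$ be the dimension of the quotient and $p$ the characteristic polynomial of $B$ on it. By irreducibility the vectors $x,Bx,\dots,B^{n-1}x$ are independent. Their determinant, in a basis of the lattice, is a rational number with bounded denominator. So it has modulus at least some $c>0$ independent of $k$. Applying $B^j$, we find
$$
 c\,|p(0)|^j\leq|\det(B^jx,\dots,B^{j+n-1}x)|\leq C|B^jx|^n\leq C'|B^jk|^n .
$$
This proves the lemma.
\eproof

\begin{lem}\label{lem-3.2}
Let $|\det A_0|>1$. For almost every $P$, the matrix $A=P^{-1}A_0P$ satisfies $\liminf_j\delta_j(A)^{1/j}>1$ and $\liminf_j\delta_j(A^T)^{1/j}>1$.
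\end{lem}
\Proof Fix a compact set $\mathcal K\subset\GLd$ and a number $c>0$ with $cd<\log q$. The set $E_j=\{x:|A_0^jx|\leq e^{cj}\}$ has measure $Cq^{-j}e^{cdj}$ and lies in a ball of radius $e^{Cj}$. For $k\neq0$, the set of $P\in\mathcal K$ with $Pk\in E_j$ has measure at most $C|k|^{-d}|E_j|$, and it is empty unless $|k|\leq Ce^{Cj}$. The sum over $k$ is at most $Cj|E_j|$, which is summable in $j$. The Borel--Cantelli lemma gives the first assertion. For the second, apply the first to $A_0^T$ and note that $P\mapsto(P^T)^{-1}$ preserves null sets.
\eproof

\begin{prop}\label{prop-3.3}
Let $A$ be an integer matrix with $q\geq2$, and let $m$ be integrable and satisfy {\rm (M1)--(M3)}. Then $m=m_S$ for a nested set $S$.
\end{prop}
\Proof Let
$$
 S_0=\{\xi:~\rho(B^{-j}\xi)\leq m(B^{-j}\xi)\mbox{ for all }j\geq0\}.
$$
Then $B^{-1}S_0\subset S_0$, and $m_{S_0}\leq m$ by Lemma \ref{lem-2.2}. The lattices $B^j\Z^d$ decrease to $\Lambda$. So by (\ref{2.3}) the finite numbers $\rho(B^{-j}\xi)$ decrease, and are eventually equal to a constant that is at most $\#\Lambda$. By (M3), almost every $\xi$ has $B^{-j}\xi\in S_0$ for large $j$. Thus $S_0$ is nested.

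The nested sets $S$ with $m_S\leq m$ have measure at most $\int_{\T^d}m$, and they are closed under increasing unions. Hence one of them, say $S$, is maximal up to null sets. Let $Y=\{\xi\in\T^d:~m_S(\xi)<m(\xi)\}$. Maximality implies that
\begin{equation}\label{3.1}
 \mbox{if $\xi\in BS$ and $\xi$ lies over $Y$, then $\xi\in S$.}
\end{equation}
Indeed, if this failed on a set of positive measure, we could add to $S$ the part of that set lying in a suitable unit cube. We remove an invariant null set, so that (\ref{3.1}), (M1), (M2) and the nesting of $S$ hold at all remaining points. By (\ref{3.1}) and (\ref{2.1}),
\begin{equation}\label{3.2}
 m_S(\xi)=\sum_{\eta\to\xi}m_S(\eta)\qquad\mbox{for }\xi\in Y .
\end{equation}

We claim that $m_S\geq1$ wherever $m\geq1$. By (M2), a point of $\T^d$ where $m\geq1$ has a lift $\xi\in\Delta$. For large $j$ we have $B^{-j}\xi\in S$, so $m_S(B^{-j}\xi)\geq1$. Suppose that $j\geq0$ and $m_S(B^{-j-1}\xi)\geq1$. If $B^{-j}\xi$ lies over $Y$, then $m_S(B^{-j}\xi)\geq1$ by (\ref{3.2}). Otherwise $m_S(B^{-j}\xi)=m(B^{-j}\xi)\geq1$. The claim follows by descending induction.

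Assume that $Y$ is nonempty, and choose $\eta_0\in Y$ where $m_S$ is smallest. By (M1) and (\ref{3.2}),
$$
 \sum_{\eta\to\eta_0}m(\eta)\geq m(\eta_0)>m_S(\eta_0)=\sum_{\eta\to\eta_0}m_S(\eta).
$$
So some $\eta_1\to\eta_0$ belongs to $Y$. By minimality and (\ref{3.2}), $m_S(\eta_1)=m_S(\eta_0)$ and $m_S$ vanishes at all other preimages of $\eta_0$. By the claim, $m$ vanishes there too. Repeating the argument, we obtain points $\eta_j\in Y$ such that $\eta_{j+1}$ is the only preimage of $\eta_j$ at which $m\geq1$.

Let $\xi\in\Delta$ be any lift of $\eta_0$. Then $B^{-j}\xi$ must lie over $\eta_j$ for every $j\geq 0$. It belongs to $S$ for large $j$, so (\ref{3.1}) and descending induction give $\xi\in S$. Hence $m_S(\eta_0)\geq m_\Delta(\eta_0)\geq m(\eta_0)$, which contradicts $\eta_0\in Y$.
\eproof

\begin{prop}\label{prop-3.4}
Let $q>1>\lambda$. If $F\geq0$ is measurable and $\sum_{j\in\Z}F(B^j\xi)\geq1$ almost everywhere, then $\int F(\xi)|\xi|^{2s_0}\,d\xi=\infty$.
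\end{prop}
\Proof Take a unit eigenvector $v$ of $A$ for an eigenvalue of modulus $\lambda$, with $v$ real if the eigenvalue is real. Put $h(\xi)=|\xi\cdot v|$. Then $h(\xi)\leq|\xi|$ and $h(B\xi)=\lambda h(\xi)$. Since $q\lambda^{2s_0}=1$, the measure $d\nu=h^{2s_0}d\xi$ is invariant under $B$. The set $E=\{\lambda<h\leq1\}$ meets almost every orbit exactly once. The real subspace $\{h=0\}$ is nonzero, since otherwise all eigenvalues would have modulus $\lambda$ and $q<1$. The set $E$ is invariant under translation along this subspace, so $\nu(E)=\infty$. Hence
$$
 \int F(\xi)|\xi|^{2s_0}\,d\xi\geq\int F\,d\nu=\int_E\sum_jF(B^j\xi)\,d\nu(\xi)=\infty .
$$
\eproof

\vspace{1ex}
\noindent
{\bf Proof of Theorem \ref{theo-1.1}.}~~The lattices $B^j\Z^d$ decrease, so (d) is equivalent to $\delta_j(B)\to\infty$. The monic irreducible factors of the characteristic polynomial have integer coefficients and nonzero constant terms. So Lemma \ref{lem-3.1} shows that (d) is equivalent to (e). Clearly (a) implies (b), and (b) implies (d) by Proposition \ref{prop-2.4}.

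Assume (d). Then $q\geq2$. Let $S=\{\rho=1\}$, which tiles by Lemma \ref{lem-2.2}. By (\ref{2.3}) and (d), the sequence $\rho(B^{-j}\xi)$, $j\geq 0$, decreases to $1$. So $S$ is nested, and (c) holds.

Finally assume (c), with scaling set $S$. Then $|S|=1$ and $|B^jS|\to\infty$, so $q>1$. Lemma \ref{lem-2.1} gives (a). By (\ref{2.1}) we have $m_{BS}-m_S=q-1$, so the same lemma gives the wavelet.
\eproof

\vspace{1ex}
\noindent
{\bf Proof of Theorem \ref{theo-1.2}.}~~Sufficiency and the additional statements follow from Proposition \ref{prop-3.3}, Lemma \ref{lem-2.1} and (\ref{2.1}).

Conversely, let $m$ be the multiplicity function of a GMRA and let $\sigma=\sigma_{V_0}$. By Lemma \ref{lem-2.3}, the dimension function of $V_1$ is
$\sum_k\sigma(B^{-1}(\xi+k))=\sum_{\eta\to\xi}m(\eta)$.
Since $V_0\subset V_1$, this gives (M1). If $\sigma(\xi)>0$, then $m(B^{-j}\xi)\geq\sigma(B^{-j}\xi)>0$ for all $j\geq0$, so $\xi\in\Delta$. Hence $\sigma\leq\chi_\Delta$, and periodization gives (M2). Finally,
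$$
 m(B^{-j}\xi)=\sum_{\gamma\in B^j\Z^d}\sigma(B^{-j}(\xi+\gamma))\geq\sum_{\gamma\in\Lambda}\sigma(B^{-j}(\xi+\gamma)).
$$
Each term on the right tends to $1$ as $j\to\infty$, and (M3) follows.
\eproof

\vspace{1ex}
\noindent
{\bf Proof of Theorem \ref{theo-1.3}.}~~(a)~~The scaling set $S=\{\rho=1\}$ lies in $T$, and the Fourier transforms of the wavelet generators are characteristic functions of subsets of $BT$. For $0\leq s<s_0$, (\ref{2.2}) gives
$$
 \int_T|\xi|^{2s}\,d\xi\leq C\sum_{i\geq0}q^{-i}\|B^{-i}\|^{2s}(1+i)^{d+2s}<\infty,
$$
because $\|B^{-i}\|^{1/i}\to1/\lambda$ and $q\lambda^{2s}>1$.

\noindent
(b)~~For any MRA we have $\sigma=|\FT\varphi|^2$, and $\sigma(B^{-j}\xi)\uparrow1$ by Lemma \ref{lem-2.3}. So Proposition \ref{prop-3.4} applies to $F=|\FT\varphi|^2$. For an associated wavelet,
$$
 F(\xi):=\sum_l|\FT\psi_l(\xi)|^2=\sigma(B^{-1}\xi)-\sigma(\xi).
$$
As $j\to\infty$ the functions $\sigma(B^j\xi)$ decrease, and their integrals $q^{-j}$ tend to $0$. So the sum $\sum_jF(B^j\xi)$ telescopes to $1$, and Proposition \ref{prop-3.4} applies again.

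\noindent
(c)~~Define $h$ as in the proof of Proposition \ref{prop-3.4}. Since $\lambda\leq1$, we have $|B^{-j}\xi|\geq h(B^{-j}\xi)\geq h(\xi)$ for $j\geq0$. Also $|\FT\varphi(B^{-j}\xi)|\to1$ for almost every $\xi$, and $h$ is unbounded. Therefore $\FT\varphi$ is not equal almost everywhere to a function vanishing at infinity, and $\varphi\notin L^1$.
\eproof

\vspace{1ex}
\noindent
{\bf Proof of Theorem \ref{theo-1.4}.}~~Part (a) is Proposition \ref{prop-2.4}. Part (b) follows from Theorem \ref{theo-2.5} and Lemma \ref{lem-2.1}. Part (c) then follows from Theorem \ref{theo-2.6}.
\eproof

\vspace{1ex}
\noindent
{\bf Proof of Corollary \ref{coro-1.5}.}~~(a)~~Let $A=P^{-1}A_0P$. By Lemma \ref{lem-3.2}, for almost every $P$ it remains only to check the last hypothesis of Theorem \ref{theo-1.4}(c). Let $v\neq0$ satisfy $v^TA_0=\mu v^T$, where $\mu$ is transcendental and $|\mu|>1$. For $w=\sum_jA^jk_j$ we have
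$$
 v^TPA^nw=\mu^n\,v^TPz,\qquad z=\sum_j\mu^jk_j .
$$
If the $k_j$ are not all zero, then $z\neq0$ by transcendence, so $v^TPz\neq0$ for almost every $P$. There are countably many choices of $(k_j)$. Hence for almost every $P$ we have $|A^nw|\to\infty$ for all of them.

The matrices with an algebraic eigenvalue form a null set. So the preceding argument applies to almost every $A_0$ with $|\det A_0|>1$. The hypotheses of Theorem \ref{theo-1.4}(c) define a Borel set of matrices. By Fubini's theorem there is a $P$ such that $P^{-1}A_0P$ belongs to this set for almost all such $A_0$. Conjugation by $P$ preserves null sets, and the first assertion follows.

\noindent
(b)~~Combine Lemma \ref{lem-3.1} with parts (a) and (b) of Theorem \ref{theo-1.4}.

\noindent
(c)~~After interchanging the coordinates if necessary, we may assume that $\beta$ is finite. Put $l(k)=k_2-\beta k_1$. Expanding $k$ in eigenvectors of $B$ gives, uniformly in $j\geq0$,
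$$
 |B^jk|\asymp|\lambda_1|^j|l(k)|+|\lambda_2|^j|k| .
$$
If the irrationality exponent is less than $1+\tau$, then $|l(k)|\geq c|k|^{-\tau'}$ for some $0<\tau'<\tau$ and all nonzero $k\in\Z^2$. Hence
$$
 |B^jk|^{1+\tau'}\geq c'\,|\lambda_1|^j|l(k)|\,\bigl(|\lambda_2|^j|k|\bigr)^{\tau'}\geq c''\bigl(|\lambda_1||\lambda_2|^{\tau'}\bigr)^j .
$$
Since $|\lambda_1||\lambda_2|^{\tau'}>1$, Theorem \ref{theo-1.4}(b) applies.

In the remaining cases there are infinitely many $k\in\Z^2$ with $|l(k)|\leq|k|^{-\tau}$. For each of them choose $j$ with $|\lambda_2|^{-j}\leq|k|<|\lambda_2|^{-j-1}$. Since $|\lambda_1|=|\lambda_2|^{-\tau}$, the lengths $|B^jk|$ stay bounded while $j\to\infty$. By Theorem \ref{theo-1.4}(a), no GMRA has a finitely generated core.
\eproof

\end{document}
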